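\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\up}[1]{\lceil{#1}\rceil}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\fH}{\mathsf H}\newcommand{\fA}{\mathsf A}
\newcommand{\fB}{\mathsf B}\newcommand{\fC}{\mathsf C}
\newcommand{\fD}{\mathsf D}\newcommand{\fE}{\mathsf E}
\newcommand{\fT}{\mathsf T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Volume and birationality of 3-folds]{Volume and pluricanonical
birationality of 3-folds of general type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

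\begin{document}

\begin{abstract}
J.~A.~Chen and M.~Chen proved that a nonsingular projective 3-fold $V$ of
general type has $\Vol(V)\ge\frac1{1680}$ and that its pluricanonical map
$\Phi_m$ is birational for $m\ge61$. We give a short proof which does not use
their classification of baskets and can be checked by hand. It yields slightly
more: $\Vol(V)>\frac1{1680}$, and $\Phi_m$ is birational for $m\ge60$.
\end{abstract}
\maketitle

\section{\bf Introduction}

By the work of Hacon--McKernan \cite{HM}, Takayama \cite{Ta} and Tsuji
\cite{Ts}, the varieties of general type of a given dimension have volume
bounded away from zero, and their pluricanonical maps $\Phi_m$ are birational
from a fixed $m$ on. One would like to know the constants. In dimension three
the hypersurface $X_{46}\subset\bP(4,5,6,7,23)$ of \cite{IF} has volume
$\frac1{420}$ and non-birational $\Phi_{26}$. In the other direction, the series
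\cite{CC1,CC2,CC3} culminates in the following result.

\begin{thm}[{\cite[Theorem 1.6]{CC3}}]\label{old}
Let $V$ be a nonsingular projective 3-fold of general type. Then $\Phi_m$ is
birational for every $m\ge61$, and $\Vol(V)\ge\frac1{1680}$. Equality holds
exactly when $P_2=0$, $\chi(\OO_V)=2$ and the basket of $V$ is one of
\begin{align*}
B_{7a}&=\{5\times(1,2),(7,16),5\times(1,3),(2,7),(1,5)\},\\
B_{36a}&=\{4\times(1,2),(7,16),(2,5),2\times(1,3),(3,10),(2,7)\}.
\end{align*}
\end{thm}

M.~Chen \cite{Ch} later lowered $61$ to $57$. A recent preprint of Bie, Du and
Yu \cite{BDY} obtains the optimal volume bound $\frac1{420}$ with computer
assistance. Both build on \cite{CC3}; in particular, the enumeration in
\cite{BDY} takes the bound $\frac1{1680}$ as an input.

The proof of Theorem \ref{old} is organized by the {\it pluricanonical section
index} $\delta(V)=\min\{m>0\mid P_m(V)\ge2\}$. It treats $\Phi_\delta$ according
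to the dimension of its image and the invariants of its fibers. For
$\delta\ge13$ it rests on the classification of baskets in \cite{CC2}, refined
in \cite{CC3} to tables with more than a hundred entries. Our purpose is to
prove the following directly.

\begin{thm}\label{main}
Let $V$ be a nonsingular projective 3-fold of general type. Then
\begin{itemize}
\item[(1)] either $\delta(V)\le15$ and $\Vol(V)>\frac1{1680}$, or
$\delta(V)\le18$ and $\Vol(V)\ge\frac1{1170}$;
\item[(2)] $\Phi_m$ is birational for every $m\ge60$.
\end{itemize}
\end{thm}

This contains all of Theorem \ref{old}. Indeed, by Riemann--Roch the two
weighted baskets named there have volume $\frac1{1680}$, so neither side of the
equality statement ever occurs. We do not recover the constants $57$ and
$\frac1{420}$, and we do not discuss the other theorems of \cite{CC3}.

Three things make the proof short.
\begin{itemize}
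\item[(a)] One volume estimate covers all pencils, whatever their fibers
(Proposition \ref{vol}). It settles the case $\delta\le12$ without baskets.
\item[(b)] If $\delta\in\{13,14\}$ and there is a section of degree at most $6$,
a comparison of that section with the pencil gives $\Vol>\frac1{1680}$
(Proposition \ref{key}). This replaces the bulk of the classification. What is
left follows from linear identities in the plurigenera, recorded in one table
of local contributions. Only four baskets have to be written out.
\item[(c)] Birationality is deduced from the volume bound by the Hodge index
theorem. No list of nonvanishing plurigenera is needed.
\end{itemize}

No result of \cite{CC1,CC2,CC3} is assumed, but several ideas are borrowed.
Restriction to the fibers of a pluricanonical pencil goes back to Koll\'ar
\cite{Ko86}, and our use of vanishing and of Ma\c{s}ek's criterion follows
\cite{CC3}. The bound of Proposition \ref{vol} appears in \cite[\S3.4]{CC3} for
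fibers with $(K^2,p_g)=(1,2)$. Discrepancies along the base locus of a pencil of
such surfaces are exploited in \cite{CCJ}, and related inequalities for pencils
are in \cite[\S\S4--5]{BDY}. Unpacking of baskets is due to \cite{CC1}, and the
identities of Section \ref{baskets} rearrange and extend the formulae of
\cite[\S3]{CC1}. We verify them one point at a time, as in \cite{CH}. The idea
of feeding the volume back into the estimates on a fiber occurs, in a different
form, in \cite[\S2]{Ch}.

Section 2 collects the tools. Section 3 proves the two volume estimates,
Section 4 completes the proof of Theorem \ref{main}(1), and Section 5 proves
Theorem \ref{main}(2).

The theorems hold over any algebraically closed field of characteristic $0$. By
the Lefschetz principle we may work over $\bC$. We write $\sim$ for linear and
$\equiv$ for numerical equivalence, and $t_+=\max\{t,0\}$.

\section{\bf Preliminaries}

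Throughout, $X$ is a minimal model of $V$ (see \cite{KM}). Its singularities are
$\bQ$-factorial and terminal, hence isolated. The divisor $K_X$ is nef and big,
and $\Vol(V)=K_X^3$.

\subsection{Fibrations and adjunction}\label{setup}
A {\it fibration of weight} $\mu\in\bQ_{>0}$ consists of a resolution
$\pi\colon X'\to X$, a morphism $f$ with connected fibers from $X'$ onto a
nonsingular curve, and an effective $\bQ$-divisor $Z$ such that
\[
\mu\,\pi^*K_X\equiv F+Z,
\]
where $F$ is a general fiber. If $P_m\ge2$, two independent sections of $mK_X$
define a map to $\bP^1$. Its Stein factorization is a fibration of weight $m/d$,
where $d$ is the degree of the finite part. Since $K_X$ is big, the weight can
always be increased.

We use adjunction in the following standard form.

\begin{lem}\label{adj}
Let $G$ be a prime divisor on a normal projective 3-fold $Y$. Let $\Theta\ge0$
be a $\bQ$-divisor not containing $G$, with $K_Y+G+\Theta$ $\bQ$-Cartier. On the
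minimal resolution $S$ of the normalization of $G$ one has
$(K_Y+G+\Theta)|_S\sim_\bQ K_S+\Delta$ with $\Delta\ge0$. Over the nonsingular
locus of $Y$, the image of $\Delta$ on the normalization is the conductor plus
the pull-back of $\Theta$.
\end{lem}

\begin{proof}
On the normalization this is the different, which is effective
\cite[\S4.1]{Ko13}. It stays effective on $S$ by the negativity lemma, since
$K_S$ is relatively nef.
\end{proof}

Given a fibration of weight $\mu$, put $\bar F=\pi_*F$ and let
$\rho\colon S\to\bar F^\nu$ be the minimal resolution of its normalization. The
surface $S$ is of general type, and $F$ maps birationally onto it. Let
$\sigma\colon S\to S_0$ be the contraction to the minimal model, and set
\[
L=K_X|_S,\qquad N=\sigma^*K_{S_0},\qquad x=L\cdot N .
\]
Here $K_X$ is represented by a Weil divisor not containing $\bar F$. Both $L$
and $N$ are nef and big, so $x>0$. Lemma \ref{adj} with $\Theta=\pi_*Z$ gives
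\begin{equation}\label{eq:adj}
(\mu+1)L\equiv K_S+\Delta,\quad\Delta\ge0,\qquad
(\mu+1)x=N^2+N\cdot\Delta .
\end{equation}
Since $K_S\ge N$, it follows that
\begin{equation}\label{eq:vol}
K_X^3\ge\frac{L^2}{\mu}\ge\frac{x}{\mu(\mu+1)} .
\end{equation}

\subsection{Marked curves}
Call a curve $\Gamma\subset S$ {\it exceptional} if $\rho$ contracts it, and
{\it marked} if in addition $N\cdot\Gamma>0$. As $X$ has isolated singularities,
the pull-back to $S$ of a Weil divisor on $X$ has integral coefficients along
all non-exceptional curves. Hence
\begin{equation}\label{eq:int}
x-\sum_{\Gamma\ \mathrm{marked}}(N\cdot\Gamma)\operatorname{coeff}_\Gamma L
\ \in\ \bZ .
\end{equation}
The next lemma is a variant of a familiar fact about log terminal surface
singularities.

\begin{lem}\label{chain}
Let $\Gamma$ be a marked curve whose coefficient $c$ in $\Delta$ is less than
$\frac12$. Then there is an odd integer $r\ge3$ such that
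\[
c\ge\frac12-\frac1{2r},\qquad \operatorname{coeff}_\Gamma L\in\frac1r\bZ .
\]
In particular, every marked curve has coefficient at least $\frac13$ in $\Delta$.
\end{lem}

\begin{proof}
The divisor $K_S+\Delta$ has degree zero on exceptional curves. So negative
definiteness gives a comparison principle: if $G$ is an exceptional
$\bQ$-divisor and $K_S+G$ has degree $\ge0$ on each component of $G$, then
$\Delta\ge G$.

An exceptional curve $E$ is either a $(-2)$-curve or has $K_S\cdot E\ge1$. In
the second case $E^2\ge-K_S\cdot E-2$ shows that $(K_S+\frac12E)\cdot E\ge0$,
unless $E$ is a nonsingular rational $(-3)$-curve, when the value is
$-\frac12$. Since $K_S\cdot\Gamma\ge N\cdot\Gamma\ge1$ and $c<\frac12$, the curve
$\Gamma$ is a $(-3)$-curve.

Take a maximal chain $\Gamma=\Gamma_1,\dots,\Gamma_j$ of exceptional curves in
which $\Gamma_2,\dots,\Gamma_j$ are $(-2)$-curves. Suppose that another
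exceptional curve $E$ meets the chain, and let $\Gamma_i$ be the first member it
meets. If $K_S\cdot E\ge1$ or $E\cdot\Gamma_i\ge2$, put
$G=\frac12(\Gamma_1+\dots+\Gamma_i+E)$. Otherwise $i<j$ by maximality, and we put
$G=\frac12(\Gamma_1+\dots+\Gamma_i)+\frac14(\Gamma_{i+1}+E)$. In both cases the
principle gives $c\ge\frac12$, a contradiction.

So the chain is a whole fiber of $\rho$. Its intersection matrix has determinant
$\pm r$ with $r=2j+1$, and the equations $L\cdot\Gamma_l=0$ give the assertion on
$L$. The principle applied to $G=\frac1r\sum_l(j+1-l)\Gamma_l$ gives $c\ge j/r$.
\end{proof}

\subsection{Other useful lemmas}

\begin{lem}\label{root}
If $D\in|aK_X|$ and $D'\in|mK_X|$ satisfy $mD=aD'$, then $P_{\gcd(a,m)}>0$.
\end{lem}

\begin{proof}
Write $g=\gcd(a,m)=ia+jm$. The divisor $iD+jD'=\frac gaD$ is integral, effective
and linearly equivalent to $gK_X$.
\end{proof}

\begin{lem}[{Ma\c{s}ek \cite[Proposition 4]{Ma}}]\label{masek}
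Let $Q$ be a nef $\bQ$-divisor with $Q^2>8$ on a nonsingular projective surface.
Let $p\ne q$ be points outside the support of $\up Q-Q$. If $Q\cdot C\ge4$ for
every irreducible curve $C$ through $p$ or $q$, then $|K+\up Q|$ separates $p$
and $q$.
\end{lem}

\subsection{The birationality principle}
Let $\Lambda$ be a nef and big $\bQ$-divisor on a nonsingular projective variety
$M$. We say that $(M,\Lambda)$ satisfies $\Eff(n)$, resp.\ $\Bir(n)$, if
$|K_{M'}+\up Q|$ is nonempty, resp.\ birational, for every nonsingular
projective birational model $M'\to M$ and every $\bQ$-divisor $Q$ on $M'$
numerically equivalent to the pull-back of $n\Lambda$.

\begin{lem}\label{principle}
Let $G$ be a general fiber of a morphism with connected fibers from $M$ onto a
curve. Suppose that $\nu\Lambda\equiv G+Z$ with $Z\ge0$, and let $n>2\nu$. If
$(G,\Lambda|_G)$ satisfies $\Eff(n-2\nu)$ and $\Bir(n-\nu)$, then $(M,\Lambda)$
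satisfies $\Bir(n)$.
\end{lem}

\begin{proof}
Let $Q\equiv n\Lambda$. Sections of $K+\up Q$ push forward under blow-ups, so we
may assume that the supports of $Q$ and $Z$ form a simple normal crossing
divisor. Let $G_1\ne G_2$ be general fibers. Both $Q-Z-G$ and $Q-2Z-G_1-G_2$ are
nef and big. By Kawamata--Viehweg vanishing the maps
\begin{align*}
H^0(K+\up{Q-Z})&\longrightarrow H^0\big(G,K_G+\up{(Q-Z)|_G}\big),\\
H^0(K+\up{Q-2Z})&\longrightarrow
\textstyle\bigoplus_{i=1}^2H^0\big(G_i,K_{G_i}+\up{(Q-2Z)|_{G_i}}\big)
\end{align*}
are onto. So $|K+\up Q|$ is birational on a general fiber and separates general
fibers.
\end{proof}

\section{\bf Lower bounds of $K^3$ from a pencil}

\subsection{An arbitrary pencil}

\begin{prop}\label{vol}
If $X$ has a fibration of weight $\mu$, then
\[
K_X^3\ge\frac{3}{\mu(\mu+1)(2\mu+3)} .
\]
In particular $K_X^3\ge\frac1{1404}$ if $\mu\le12$, and $K_X^3\ge\frac1{4446}$ if
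$\mu\le18$.
\end{prop}

\begin{proof}
By \eqref{eq:vol} it suffices to show that $(2\mu+3)x\ge3$. If there is no
marked curve, then $x\ge1$ by \eqref{eq:int}. If $N\cdot\Delta\ge\frac12$, the
claim follows from \eqref{eq:adj}. Otherwise Lemma \ref{chain} shows that there
is exactly one marked curve, and provides an integer $r$ for it. Then
$x\ge\frac1r$ by \eqref{eq:int}, so
$(\mu+1)x\ge\frac32-\frac1{2r}\ge\frac32-\frac x2$.
\end{proof}

\subsection{A pencil and a section of small degree}

\begin{prop}\label{key}
Assume that $P_2=0$, that $P_a>0$ for some $1\le a\le6$, and that $P_m\ge2$ for
some $m\in\{13,14\}$. Then $K_X^3>\frac1{1680}$.
\end{prop}

\begin{proof}
Suppose that $K_X^3\le\frac1{1680}$. By Proposition \ref{vol}, $X$ has no
fibration of weight $\le12$. So a pencil $\{D_t\}_{t\in\bP^1}$ in $|mK_X|$ defines
a morphism $f\colon X'\to\bP^1$ with connected fibers $F_t$, and
$\pi^*D_t=F_t+Z$ with $Z\ge0$ independent of $t$. Put $\bar F_t=\pi_*F_t$ and
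$\bar Z=\pi_*Z$, and use \ref{setup} with $\mu=m$. By \eqref{eq:vol},
\[
x\le\frac{m(m+1)}{1680}\le\frac18 .
\]
Now \eqref{eq:adj} gives $N^2=1$. It also gives $N\cdot\Delta\le\frac{31}{60}$ if
$m=13$, and $N\cdot\Delta\le\frac78$ if $m=14$. Fix $D\in|aK_X|$.

\medskip\noindent{\bf Step 1.} {\it There is at most one marked curve.}

For $m=13$ this follows from $\frac{31}{60}<\frac23$. Let $m=14$. Since
$\bar F+\bar Z\in|14K_X|$ and $X$ has isolated singularities, \eqref{eq:adj} is
the pull-back of a linear equivalence of integral Weil divisors on $\bar F^\nu$.
So $\Delta-15L$ is integral.

Consider a marked curve with coefficient $c<\frac12$, and take $r$ as in Lemma
\ref{chain}. Then $c\in\frac{15}r\bZ+\bZ$, which forces $c=\frac12-\frac1{2r}$.
This fraction has exact denominator $r$, so $r$ is prime to $15$. Hence every
marked curve has either $c=\frac37$ and $r=7$, or $c\ge\frac5{11}$. As
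$\frac37+\frac5{11}>\frac78$, the only way to have more than one marked curve is
to have two, both with $r=7$. Then $7x\in\bZ$ by \eqref{eq:int}, contrary to
$0<x\le\frac18$.

\medskip\noindent{\bf Step 2.} {\it Every non-exceptional component $C$ of $D|_S$
or of $D_\infty|_S$ has $N\cdot C=0$.}

In $D|_S$ the curve $C$ has an integral coefficient, while $N\cdot D|_S=ax<1$.
This proves the claim for $D$. Next, $D_\infty=\bar Z+\bar F_\infty$. If $C$ maps
into $\bar Z$, then $\Delta\ge C$ by Lemma \ref{adj}, and we use
$N\cdot\Delta<1$.

Suppose that $C$ maps into $\bar F_\infty$. Its strict transform $C'\subset F$ is
disjoint from $F_\infty$, so it lies in a $\pi$-exceptional divisor. The center
of this divisor is a curve, which meets the nonsingular locus of $X$, so its
discrepancy is at least $1$. Thus $K_F=K_{X'}|_F\equiv L+C'+(\text{effective})$
on $F$. Intersecting with $N$ gives $1\ge x+N\cdot C$, so $N\cdot C=0$.

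\medskip\noindent{\bf Step 3.} Put $g=\gcd(a,m)\in\{1,2\}$, $a'=a/g$ and
$m'=m/g$. {\it There is an integral divisor $A$ of degree $a'$ on $\bP^1$ with}
\begin{equation}\label{eq:A}
m'\pi^*D=a'Z+f^*A .
\end{equation}

Let $\varphi$ be a rational function with divisor $m'D-a'D_\infty$. By Steps 1
and 2, at most one component of $\operatorname{div}(\varphi|_S)$ has positive
degree against $N$. This divisor is numerically trivial, so in fact no component
does. The curves orthogonal to $N$ have negative definite intersection matrix,
hence $\operatorname{div}(\varphi|_S)=0$. So $\varphi$ is constant on general
fibers, that is, $\varphi=f^*\psi$. Take
$A=\operatorname{div}\psi+a'[\infty]$.

\medskip\noindent{\bf Step 4.} {\it No such $A$ exists.}

Suppose that $A$ has a negative coefficient at $t$. Then $a'Z\ge F_t$ by
\eqref{eq:A}. So $f$ has weight $ma'/(a'+1)\le12$, which was excluded.

Suppose that $A=a'[t]$. Then $m'D=a'D_t$, and Lemma \ref{root} gives $P_g>0$.
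This contradicts $P_2=0$.

So $A$ is effective and contains two points $t_1\ne t_2$. By \eqref{eq:A},
$D\ge R:=(\bar F_{t_1}+\bar F_{t_2})_{\rm red}$. Choose a coordinate $z$ on
$\bP^1$ with divisor $[t_1]-[t_2]$, and a common multiple $n$ of the
multiplicities in $\bar F_{t_1}+\bar F_{t_2}$. Let $p\colon Y\to X$ be the
normalization in $\bC(X)(z^{1/n})$. It has degree $n$, because $f$ has connected
fibers. Over a component of multiplicity $k$ the ramification index is $n/k$.
Hence the divisors $G_1$ and $G_2$ of zeros and poles of $z^{1/n}$ are reduced,
and
\[
K_Y+G_1+G_2=p^*(K_X+R).
\]
The divisor $p^*\bar F$ splits into $n$ level sets of $z^{1/n}$. Let $G$ be one
of them. Then $G\sim G_1$, and $G\to\bar F$ is finite and birational, so $G$ has
normalization $\bar F^\nu$. Apply Lemma \ref{adj} to
\[
K_Y+G+\big(G_2+p^*(D-R)\big)\sim(a+1)\,p^*K_X .
\]
We get $(a+1)L\equiv K_S+\Delta'$ with $\Delta'\ge0$. Therefore $(a+1)x\ge1$,
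which contradicts $a\le6$ and $x\le\frac18$.
\end{proof}

\section{\bf Threefolds with $\delta(V)\ge13$}\label{baskets}

\subsection{Linear identities}
The {\it basket} $\cB$ of $X$ is a finite collection of {\it points} $Q=(b,r)$,
with $b,r$ coprime and {\it slope} $b/r\in(0,\frac12]$. Put $\chi=\chi(\OO_X)$ and
$\kappa_m=\frac1{12}m(m-1)(2m-1)$. Reid's formula \cite[(10.3)]{Re}, combined with
vanishing, states that for $m\ge2$
\begin{equation}\label{eq:RR}
P_m=\kappa_mK_X^3-(2m-1)\chi+\sum_{Q\in\cB}\sum_{j=1}^{m-1}
\frac{\overline{jb}\,(r-\overline{jb})}{2r},
\end{equation}
where the bar is the residue modulo $r$. Set
$\theta_j(Q)=\sum_{i\ge1}(jb-ir)_+$. The last summand equals
$\frac{jb}2-\frac{j^2b^2}{2r}+\theta_j(Q)$, so
\begin{equation}\label{eq:RR2}
P_m=\kappa_m\Big(K_X^3-\sum_{Q\in\cB}\frac{b^2}r\Big)-(2m-1)\chi
+\sum_{Q\in\cB}\Big(\frac{m(m-1)}4\,b+\sum_{j<m}\theta_j(Q)\Big).
\end{equation}
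Put $s=P_4+P_5+P_6$ and consider the integers
\begin{align*}
\fH_n&=P_{n+1}+P_{n+2}+P_{2n}-P_{n-1}-P_n-P_{2n+1}-2P_2\qquad(3\le n\le7),\\
\fA&=P_5+P_6+P_7+P_{12}-P_{13}-P_4-3P_3-3P_2,\\
\fB&=P_7+P_8+P_9-P_{11}-P_5-P_4-P_3-P_2,\\
\fC&=2P_7+P_8+P_9+2P_{10}-2P_{11}+P_{12}-P_{13}-2P_6-P_5-3P_4,\\
\fD&=P_{10}+P_{11}-P_{13}-P_4-P_3-P_2,\\
\fE&=P_6+P_{10}+P_{12}-P_{14}-P_4-2P_3-3P_2,\\
\fT&=P_8+P_9+2P_{12}+2P_{13}+4P_{14}-2P_7-7s-3P_3-2P_2 .
\end{align*}
Substitute \eqref{eq:RR2}. The terms in $\chi$ cancel. The $\kappa_m$ cancel too,
except in $\fT$, where they add up to $2520$. So each of
$\fH_n,\fA,\dots,\fE$ is the sum over $\cB$ of a local contribution, denoted by
the same letter, and
\begin{equation}\label{eq:W}
W:=2520\,K_X^3=\fT-\sum_{Q\in\cB}w(Q).
\end{equation}
Explicitly, since $\theta_1=\theta_2=0$,
\begin{align*}
\fH_n(Q)&=(n-1)b+\theta_{n-1}+2\theta_n+\theta_{n+1}-\theta_{2n},\\
\fA(Q)&=8b+2\theta_3+3\theta_4+2\theta_5+\theta_6-\theta_{12},\\
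\fB(Q)&=5b+\theta_4+2\theta_5+2\theta_6+\theta_7-\theta_9-\theta_{10},\\
\fC(Q)&=8b-2\theta_3+\theta_4+2\theta_5+4\theta_6+2\theta_7+\theta_8
-2\theta_{10}-\theta_{12},\\
\fD(Q)&=6b+\theta_4+\theta_5+\dots+\theta_9-\theta_{11}-\theta_{12},\\
\fE(Q)&=10b+\theta_3+2\theta_4+2\theta_5+\theta_6+\theta_7+\theta_8+\theta_9
-\theta_{12}-\theta_{13},\\
w(Q)&=223b-2520\,b^2/r-13\theta_3-6\theta_4+\theta_5+8\theta_6+10\theta_7
+9\theta_8\\
&\qquad+8(\theta_9+\theta_{10}+\theta_{11})+6\theta_{12}+4\theta_{13}.
\end{align*}
In particular,
\begin{equation}\label{eq:H3}
\fH_3(Q)=\min\{2b,(r-4b)_+\}\ge0 .
\end{equation}
Table A gives the values at the points with $r\le14$ and slope $\ge\frac15$, in
order of slope. Empty entries are $0$. For example, at $(5,13)$ the numbers
$\theta_3,\dots,\theta_{14}$ are $2$, $7$, $12$, $21$, $31$, $42$, $57$, $72$,
$90$, $110$, $130$, $155$, and $w=4847-\frac{63000}{13}=\frac{11}{13}$.

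\begin{table}[ht]
\centerline{\underline{Table A}}\smallskip
{\small
\[
\begin{array}{|c|ccccc|ccccc|c|}
\hline
Q&\fH_3&\fH_4&\fH_5&\fH_6&\fH_7&\fA&\fB&\fC&\fD&\fE&w\\ \hline
(1,5) &1& & & &1& & & &  & & \\
(3,14)&2& & &1&4& &1& &-1& &6\\
(2,9) &1& & &1&2& &1& &-1& &2\\
(3,13)&1& & &2&2& &1& &-1&1&44/13\\ \hline
(1,4) & & & &1& & & & &  & & \\
(3,11)& & &1&1& & & & &1 & &2/11\\
(2,7) & & &1& & & & & &  & & \\
(3,10)& & &2& & & &1&2&  &1& \\
(4,13)& & &2& & & &1&2&  &2&32/13\\ \hline
(1,3) & & & & & & & & &  & & \\
(5,14)& &1& & &2& & & &1 & &7\\
(4,11)& &1& & &1& & & &1 & &17/11\\
(3,8) & &1& & & & & & &  & & \\
(5,13)& &1& & & & & &1&  &1&11/13\\ \hline
(2,5) & & & & & & & &1&  & & \\
(5,12)& & & &1& &2& &2&1 &1& \\
(3,7) & & & & & &1& & &  & & \\
(4,9) & & & & & &1&1& &  & & \\
(5,11)& & & & & &1&1& &1 &1&8/11\\
(6,13)& & & & & &1&1& &1 &2&72/13\\
(1,2) & & & & & & & & &  & & \\ \hline
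\end{array}
\]}
\end{table}

Consecutive rows $Q'=(b',r')$ and $Q''=(b'',r'')$ form a basis of $\bZ^2$. So an
unlisted point of slope $>\frac15$ is $Q=iQ'+jQ''$ for two consecutive rows and
integers $i,j\ge1$. The functions $\theta_3,\dots,\theta_{14}$ are linear between
consecutive rows. Hence so are all columns but the last, and
\begin{equation}\label{eq:pack}
w(Q)=i\,w(Q')+j\,w(Q'')+\frac{2520\,ij}{r'r''(ir'+jr'')} .
\end{equation}
It follows that {\it every unlisted point of slope $>\frac15$ has $w>1$}, because
$r'r''(r'+r'')\le2184$ whenever both rows have $w\le1$.

Replacing each such $Q$ by $i$ copies of $Q'$ and $j$ copies of $Q''$ gives the
{\it unpacking} $\cB'$ of $\cB$. This preserves the sums
$\fH_n,\fA,\dots,\fE$ and does not increase $\sum w$.

The points $(1,2)$ and $(1,3)$ contribute nothing to the table. When
$P_2=P_3=P_4=0$, their multiplicities and $\chi$ are determined by the other
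points and $P_5$, since \eqref{eq:RR2} for $m\le5$ gives
\begin{equation}\label{eq:fill}
\textstyle\sum b=10\chi,\qquad\sum\theta_3=5\chi,\qquad\sum\theta_4=14\chi+P_5 .
\end{equation}
We shall be led in this way to the four baskets of Table B. Its last two columns
are computed from \eqref{eq:RR} and $P_2=0$.

\medskip
\centerline{\underline{Table B}}
{\footnotesize
\[
\begin{array}{|c|l|c|c|c|}
\hline
 &\text{basket}&\chi&K^3& \\ \hline
\cB_1&4\times(1,2),(3,7),(2,5),(5,13),(3,8),2\times(1,3),(1,5)
 &2&1/2184&P_{17}=0\\
\cB_2&2\times(1,2),(3,7),(2,5),2\times(1,3),(1,4)
 &1&1/420&P_{18}=2\\
\cB_3&4\times(1,2),(4,9),(2,5),(5,13),3\times(1,3),2\times(1,4)
 &2&1/1170&P_{18}=2\\
\cB_4&6\times(1,2),(5,11),3\times(2,5),(5,13),
 &3&17/30030&P_{16}=0\\
 &4\times(1,3),(2,7),2\times(1,4)& & & \\ \hline
\end{array}
\]}

{\it For the rest of this section assume that $\delta\ge13$.} Then $P_2=0$.
Indeed, $P_2=1$ would give $P_7\ge P_5$ and hence $\fH_3<0$, contrary to
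\eqref{eq:H3}. We also record a consequence of Proposition \ref{vol}:
\begin{equation}\label{eq:18}
\delta\le18\quad\Longrightarrow\quad W\ge\tfrac{140}{247}>\tfrac7{13}.
\end{equation}

\subsection{The case $s>0$}

\begin{prop}\label{s>0}
If $\delta\ge15$ and $s>0$, then $\delta=15$ and $K_X^3=\frac1{1170}$.
\end{prop}

\begin{proof}
We have $\fT\le10-7s-3P_3-2P_7$ and $\fH_3\le s\le3$.

Suppose first that some $Q\in\cB$ has slope $<\frac15$. Then $\fH_3(Q)\ge b+1$.
So $Q$ is the only such point, and $0<W\le\fT-w(Q)$. Moreover, either
$Q=(2,11)$ and $s=3$, or $Q=(1,r)$ and $s\ge2$. One finds
$w(2,11)=-\frac{59}{11}$, and
\[
w(1,r)=-5,\,-2,\,0,\,1,\,3,\,\tfrac{87}{11},\,17\qquad(r=6,\dots,12),
\]
while $w(1,r)=223-\frac{2520}r>0$ for $r\ge13$. Therefore $Q=(1,6)$ and
$\fT=-4$. This means that $s=2$, $P_3=P_7=0$ and $P_8=P_{12}=P_{13}=1$. Now
$2-2P_4=\fA\ge\fA(1,6)=2$, so $P_4=0$ and $\fH_6=-1$. This is absurd, since
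$\fH_6(1,6)=0$.

So all slopes are $\ge\frac15$, and $0\le\sum w<\fT$. It follows that $s=1$,
$P_3=0$, $P_{14}=1$ and
\[
\fT=P_8+P_9+2(P_{12}+P_{13}-P_7)-3\in\{1,2,3\}.
\]
Since $P_3=0$, Lemma \ref{root} shows that
\begin{equation}\label{eq:69}
P_6=P_9=1\quad\Longrightarrow\quad P_{18}\ge2 .
\end{equation}

\noindent{\bf Case 1.} $\fT=1$.

Every point of $\cB$ is a row with $w<1$. The definitions give
$\fA-\fB+2\fH_5+\fD-3\fE=-\fT<0$. Among the rows with $w<1$, this combination is
negative only at $(5,11)$ and $(5,13)$. So one of these occurs, and
$W\le\frac3{11}$.

By parity $P_8=P_9$. If both vanish, then $P_4=P_7=0$ and $P_{12}=P_{13}=1$, which
gives $\fH_6=-1$. So $P_8=P_9=1$. If $P_6=1$, then $P_{18}\ge2$ by
\eqref{eq:69}. If $P_6=0$, then $P_{15}=2$, because $\fH_7=\fH_3$ on the rows with
$w<1$. Either way \eqref{eq:18} is contradicted.

\medskip
From now on $\fT\ge2$, so $P_7=0$ and $P_{12}=P_{13}=1$. From $\fA=1-2P_4\ge0$ we
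get $P_4=0$. Then $\fH_6=P_8-1$, so $P_8=1$, $\fH_6=0$ and $\fT=2+P_9$. Only rows
with $\fH_6=0$ and $w<3$ can occur in $\cB'$.

\medskip\noindent{\bf Case 2.} $\fT\ge2$, $P_6=1$, $P_5=0$.

On those rows $\fC+\fD-\fE\ge0$, and the total is $P_9+2P_{10}-P_{11}-3$. Hence
$P_9=P_{10}=1$, $P_{11}=0$, and the total is $0$. This excludes $(3,10)$ from
$\cB'$. Next, $\fD=0$ excludes $(5,11)$, and $\fH_4=1$ allows at most one
$(5,13)$. Since $\fE=2$, the row $(4,13)$ must occur. So
$W\le3-\frac{32}{13}=\frac7{13}$, contrary to \eqref{eq:69} and \eqref{eq:18}.

\medskip\noindent{\bf Case 3.} $\fT\ge2$, $P_5=1$, $P_6=0$.

Here $P_{10}=1$ and $\fH_5=-P_{11}$, so $P_{11}=0$. Thus
\[
\fH_5=\fD=0,\quad\fH_3=\fA=\fE=1,\quad\fH_4=2-P_9,\quad\fB=P_9,\quad\fC=2+P_9 .
\]
By Table A, the points of $\cB'$ other than $(1,2)$ and $(1,3)$ are
\begin{align*}
&(1,5),(3,8),(5,13),(2,5),(3,7)&&\text{if }P_9=0,\\
&(1,5),(5,13),2\times(2,5),(4,9)&&\text{if }P_9=1 .
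\end{align*}
By \eqref{eq:pack}, a point strictly between $(3,8)$ and $(5,13)$ has $w\ge2$,
and a point strictly between $(5,13)$ and $(2,5)$ has $w\ge3$. As
$\sum w<2+P_9$, we get $\cB=\cB'$. If $P_9=0$, then $\cB=\cB_1$ by
\eqref{eq:fill}, and $P_{17}=0$ contradicts $P_5=P_{12}=1$. So $P_9=1$. Then
$W=\frac{28}{13}$, and $\fH_7=1$ gives $P_{15}=2$.
\end{proof}

\subsection{The case $s=0$}

\begin{prop}\label{s=0}
If $\delta\ge13$ and $s=0$, then either $\delta\le15$ and
$K_X^3\ge\frac1{1386}$, or $\delta\le18$ and $K_X^3\ge\frac1{1170}$.
\end{prop}

\begin{proof}
We show that either $\delta\le15$ and $W\ge\frac{20}{11}$, or $\cB$ is $\cB_2$ or
$\cB_3$.

As $P_6=0$, also $P_3=0$. Then $\fH_3=-P_7$, so by \eqref{eq:H3} we have $P_7=0$
and all slopes are $\ge\frac14$. The sums
\[
\fH_5=P_{10}-P_{11},\qquad\fH_4=P_8-P_9,\qquad\fA=P_{12}-P_{13}
\]
are $0$ or $1$. By Table A, apart from copies of $(1,2)$, $(1,3)$, $(1,4)$ and
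$(2,5)$, the basket $\cB$ therefore consists of
\begin{itemize}
\item $\fH_5$ points $\alpha_i=(2,7)+i(1,4)$, with $0\le i\le\fH_6$;
\item $\fH_4$ points $\beta_j=(3,8)+j(2,5)$, with $0\le j\le\fC$, or
$\beta'_j=(3,8)+j(1,3)$, with $j\ge1$;
\item $\fA$ points $\gamma_k=(3,7)+k(1,2)$, with $k\ge0$.
\end{itemize}
The sum $\fB$ counts the points $\gamma_k$ with $k\ge1$. The sum $\fD$ counts the
points $\alpha_i$ with $i\ge1$, the points $\beta'_j$, and the points $\gamma_k$
with $k\ge2$. By Table A and \eqref{eq:pack},
$w(\beta'_j)=\frac{17}{11},7,\frac{179}{17}$ for $j=1,2,3$, and
$w(\beta'_j)\ge13$ for $j\ge4$.

\medskip\noindent{\bf Case 1.} $P_8=0$.

From $\fH_4=-P_9$ and $\fB=P_9-P_{11}$ we get $P_9=P_{11}=\fH_4=\fB=0$. Also
$\fH_6=\fA\le1$. So of the points above only $\alpha_0$, $\alpha_1$, $\gamma_0$ can
occur. Hence $\sum w\le\frac2{11}$ and $\fE=0$, that is, $P_{14}=P_{10}+P_{12}$.
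Since $\fT$ is even and positive, $W\ge\frac{20}{11}$.

Suppose that $P_{14}\le1$. The inequalities $0\le\fD\le\fH_6$ read
$P_{13}\le P_{10}\le P_{12}$. So $P_{10}=P_{13}=0$, and $P_{12}=1$ because $\fT>0$.
Then $\fH_5=0$ and $\fH_6=\fA=\fC=1$, so $\cB=\cB_2$.

\medskip\noindent{\bf Case 2.} $P_8=P_{11}=1$.

Here $P_{10}=1$, $\fH_5=0$ and $2-P_{13}=\fD\le\fH_4+\fB=1$. So
$P_{13}=P_{12}=\fD=1$, $\fA=0$ and $P_9=\fB=0$. Of the points above, $\cB$ contains
just one $\beta'_j$. Then $\fE=0$ gives $P_{14}=2$, and $W=13-w(\beta'_j)$. Being
positive, $W$ is at least $\frac{42}{17}$.

\medskip\noindent{\bf Case 3.} $P_8=1$, $P_{11}=0$.

From $1+P_9=\fB\le\fA\le1$ we get $P_9=P_{13}=0$ and $P_{12}=1$. Thus
\[
\fH_4=\fA=\fB=1,\qquad\fH_5=\fD=P_{10},\qquad\fH_6=2,\qquad\fC=2+2P_{10},
\]
and $P_{14}=1+P_{10}-\fE$. With $u(Q)=w(Q)+4\fE(Q)$, identity \eqref{eq:W}
becomes $W=7+4P_{10}-\sum u$. We have $u(\beta'_j)=w(\beta'_j)$ and
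\begin{gather*}
u(\alpha_i)=0,\tfrac2{11},4\quad(i=0,1,2),\qquad
u(\beta_j)=0,\tfrac{63}{13},7,\tfrac{189}{23},9\quad(j=0,\dots,4),\\
u(\gamma_1)=0,\qquad u(\gamma_2)=\tfrac{52}{11},\qquad u(\gamma_k)>11\quad(k\ge3).
\end{gather*}
The conditions $\fH_5=\fD=P_{10}$ and $W>0$ leave the following possibilities.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|l|}
\hline
P_{10}&\text{points}&W\\ \hline
0&\beta_j,\gamma_1&7,\ \frac{28}{13}\quad(j=0,1)\\
1&\alpha_1,\beta_j,\gamma_1&\ge\frac{20}{11}\quad(j\le4)\\
1&\alpha_2,\beta_j,\gamma_1&7,\ \frac{28}{13}\quad(j=0,1)\\
1&\alpha_0,\beta'_j,\gamma_1&\frac{104}{11},\ 4,\ \frac8{17}\quad(j=1,2,3)\\
1&\alpha_0,\beta_j,\gamma_2&\frac{69}{11},\ \frac{204}{143}\quad(j=0,1)\\ \hline
\end{array}
\]
In the fourth line $\fE=0$ and $P_{14}=2$, so \eqref{eq:18} excludes
$\frac8{17}$. The value $\frac{204}{143}$ belongs to $\cB_4$, where $P_{16}=0$
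contradicts $P_8=1$. Hence $W\ge\frac{20}{11}$.

In the remaining cases outside the fourth line, $\fE\le1$ and $\fH_7=0$. The
latter says that $P_{15}=2+P_{10}-\fE$. So $P_{15}\ge2$ unless $P_{10}=0$ and
$j=1$, and then $\cB=\cB_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
If $\delta\le12$, use Proposition \ref{vol}. Let $\delta\ge13$, so that $P_2=0$.
If $s=0$, use Proposition \ref{s=0}. If $s>0$, use Proposition \ref{key} when
$\delta\le14$ and Proposition \ref{s>0} when $\delta\ge15$.
\end{proof}

\section{\bf Birationality}

Take a fibration of weight $\mu$, keep the notation of \ref{setup}, and put
$y=\sqrt{L^2}$.

\begin{lem}\label{hodge}
One has $x\ge y$ and $y^3\ge(1-y)K_X^3$.
\end{lem}

\begin{proof}
The Hodge index theorem on $S$ gives $x^2\ge L^2N^2\ge y^2$. Lemma \ref{adj} with
$\Theta=0$ gives $y^2+K_X\cdot\bar F^2\ge L\cdot K_S\ge x\ge y$. Since $K_X$ is
nef, the Hodge index theorem on $X$ now gives
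\[
y^4=(K_X^2\cdot\bar F)^2\ge K_X^3\,(K_X\cdot\bar F^2)\ge K_X^3\,(y-y^2).
\qedhere
\]
\end{proof}

\begin{lem}\label{surface}
The pair $(S,L)$ satisfies $\Eff(n)$ if $n>\mu+1$. It satisfies $\Bir(n)$ if
\begin{equation}\label{eq:n}
n>2(\mu+1),\qquad ny>\sqrt8,\qquad(n-\mu-1)y>2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:adj}, $(\mu+1)L\equiv N+H$ with $H\ge0$. Let $Q\equiv nL$ on a model
of $S$, with $n>\mu+1$. After blowing up we may assume normal crossings. The
divisor $R=\up{Q-H}-N$ is the round-up of a nef and big $\bQ$-divisor. By
vanishing and Riemann--Roch,
\[
h^0(K+\up Q)\ge h^0(K+R+N)=h^0(K+R)+N^2+N\cdot R>0 .
\]
This proves $\Eff(n)$.

Now assume \eqref{eq:n}. Suppose that only countably many irreducible curves
$C\subset S$ have $K_S\cdot C\le1$. By \eqref{eq:adj}, every curve through a very
general point then has $nL\cdot C\ge\frac{2n}{\mu+1}>4$. By Lemma \ref{masek},
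$|K+\up Q|$ separates any two points outside a countable union of curves. So it
is birational.

Suppose that there are uncountably many such curves. All but countably many of
them have an image $C_0\subset S_0$ which is a curve with $C_0^2\ge0$. For these,
$0<K_{S_0}\cdot C_0\le K_S\cdot C\le1$. So $C$ is disjoint from the curves
contracted by $\sigma$, and $C_0^2$ is odd. The Hodge index theorem gives $N^2=1$
and $C\equiv N$. An irregular minimal surface of general type has
$K^2\ge2p_g\ge2$ by \cite{De}, so $q(S)=0$ and $\operatorname{Pic}(S)$ is
countable. Hence two of our curves are linearly equivalent. They span a pencil
with one simple base point. Blowing it up gives a fibration whose general fiber
$C'$ has genus $2$, with
\[
L\cdot C'=x\ge y,\qquad(\mu+1)L\equiv C'+(\text{effective}).
\]
On $C'$, the system $|K_{C'}+D|$ is nonempty if $\deg D>0$ and very ample if
$\deg D>2$. So \eqref{eq:n} and Lemma \ref{principle}, with $\nu=\mu+1$, give
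$\Bir(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The function $y^3/(1-y)$ increases on $(0,1)$. It equals $\frac1{2028}$ at
$y=\frac1{13}$ and $\frac1{1210}$ at $y=\frac1{11}$. So, by part (1) and Lemma
\ref{hodge}, $X$ has a fibration with
\[
\mu=15,\ y>\tfrac1{13}\qquad\text{or}\qquad\mu=18,\ y>\tfrac1{11}.
\]
Let $m\ge60$ and $n=m-1-\mu$. Then $n\ge44$ in the first case and $n\ge41$ in the
second, and \eqref{eq:n} holds in both. By Lemma \ref{surface}, the pair
$(F,\pi^*K_X|_F)$ satisfies $\Bir(n)$ and $\Eff(n-\mu)$. By Lemma \ref{principle}
with $\nu=\mu$, the system $|K_{X'}+\up{(m-1)\pi^*K_X}|$ is birational. Since
$\pi^*K_X\le K_{X'}$, so is $|mK_{X'}|$.
\end{proof}

\end{document}
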